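\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Os}{\mathrm{O}_*}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\avg}[1]{\langle #1\rangle}
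\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the mesoscopic two-point formula\\ for Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Knowles computed the connected two-point function of the eigenvalues of a Wigner matrix at mesoscopically separated energies, including its universal and non-universal subleading terms. We give a short proof of their formula, in both symmetry classes, on all mesoscopic scales, and with the same error bound. Instead of finding the size of each term generated by the Schwinger-Dyson equations, we record only its analytic form. Up to a negligible error, the expectation of a product of Green function entries at $z$ and $w$ is a polynomial in $1/(N(z-w))$ whose coefficients continue holomorphically through the bulk. This reduces the Gaussian case to a computation at fixed spectral parameters. The general case follows from a comparison of log-determinants, in which the singular terms are forced to cancel.
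\end{abstract}

\section{Introduction}

\subsection{The two-point function of a Wigner matrix}
Let $H$ be an $N\times N$ Wigner matrix whose eigenvalues $\lambda_1,\dots,\lambda_N$ follow the semicircle density $\varrho_x:=\kappa_x/(2\pi)$ on $[-2,2]$, where $\kappa_x:=\sqrt{4-x^2}$. Its connected two-point function is the signed measure
\[
p(x,y):=\E\sum_{i\ne j}\delta(x-\lambda_i)\delta(y-\lambda_j)-\E\sum_i\delta(x-\lambda_i)\;\E\sum_j\delta(y-\lambda_j)\,.
\]
Near an energy $E\in(-2,2)$ we measure distances in units of the mean eigenvalue spacing, and set
\begin{equation}\label{xy}
p_E(u,v):=\frac{p(x,y)}{(N\varrho_E)^2}\,,\qquad x=E+\frac{u}{N\varrho_E}\,,\qquad y=E+\frac{v}{N\varrho_E}\,.
\end{equation}
For $r=u-v$ of order one, $p_E$ converges weakly to the sine kernel statistics of Wigner, Gaudin, Mehta and Dyson \cite{Meh}. Once their oscillations are averaged out, these have the tails $-\frac{1}{2\pi^2r^2}$ in the complex case and $-\frac{1}{\pi^2r^2}+\frac{3}{2\pi^4r^4}+\cdots$ in the real case.

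He and Knowles \cite{HK} proved that these tails describe $p_E$ on all mesoscopic scales $1\ll r\ll N$, and they identified the non-universal corrections. The difficulty is that the eigenvalue densities in two small, distant windows fluctuate strongly but are only weakly correlated, so that no bound on the fluctuations comes close to the required precision. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Results}

\begin{definition}\label{def:wigner}
A Hermitian $N\times N$ matrix $H$ is a \emph{Wigner matrix} if the entries $(H_{ab})_{a\le b}$ are independent and centred, if $\E|\sqrt N H_{ab}|^p\le C_p$ for all $p\in\mathbb N$ with constants $C_p$ independent of $a,b,N$, and if one of the following holds.
\begin{itemize}
\item[] ($\beta=1$) $H$ is real and $\E H_{ab}^2=(1+\delta_{ab})/N$.
\item[] ($\beta=2$) $\E|H_{ab}|^2=1/N$ for all $a,b$, and $\E H_{ab}^2=0$ for $a\ne b$.
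\end{itemize}
\end{definition}

The entries need not be identically distributed. Writing $\cC$ for the joint cumulant, we set
\[
\theta:=\frac2\beta-1\in\{0,1\}\,,\qquad s_3:=\sum_a\cC(H_{aa},H_{aa},H_{aa})\,,\qquad s_4:=\sum_{a,b}\cC(H_{ab},H_{ab},H_{ba},H_{ba})\,.
\]
Thus $s_3=\OO(N^{-1/2})$ and $s_4=\OO(1)$. In the notation of \cite{HK}, $s_4$ is $\sum\cC_4(H_{ab})$ for $\beta=1$ and $\sum\cC_{2,2}(H_{ab})$ for $\beta=2$. With $x,y$ as in \eqref{xy}, define
\[
F_1:=\frac{4}{(x-y)^2}\Big(1-\frac{4-xy}{\kappa_x\kappa_y}\Big),\quad
F_2:=\frac{2(x^2-2)(y^2-2)}{\kappa_x\kappa_y}\,,\quad
F_3:=\frac{x(y^2-2)+y(x^2-2)}{\kappa_x\kappa_y}\,.
\]

\begin{theorem}[He and Knowles {\cite[Theorem 1.2]{HK}}]\label{thm:main}
Fix $\tau\in(0,1)$, $M\ge1$, and real $f,g\in C_c^\infty(\R)$ supported in $[-M,M]$. Let $|E|\le2-\tau$, $\eta\ge N^{-1+\tau}$ and $\omega\ge3M\eta$, and set
\[
f_+(u):=\frac{1}{N\eta}f\Big(\frac{u-N\omega}{N\eta}\Big)\,,\qquad g_-(v):=\frac{1}{N\eta}g\Big(\frac{v+N\omega}{N\eta}\Big)\,.
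\]
Suppose that the two windows lie in the bulk:
\begin{equation}\label{bulk}
|x|,|y|\le2-\tau\qquad\text{for all }u\in\supp f_+\,,\ v\in\supp g_-\,.
\end{equation}
Then for any Wigner matrix
\[
\int p_E(u,v)f_+(u)g_-(v)\,\dd u\,\dd v=\int\Upsilon_{E,\beta}(u,v)f_+(u)g_-(v)\,\dd u\,\dd v+\OO\Big(\frac{1}{(N\omega)^5}+\frac{1}{N^3\omega}\Big)\,,
\]
where
\[
\Upsilon_{E,\beta}(u,v):=-\frac{1}{\beta\pi^2(u-v)^2}+\frac{3\theta}{2\pi^4(u-v)^4}+\frac{1}{N^2\kappa_E^2}\Big(\frac1\beta F_1+s_4F_2+s_3F_3\Big)\,.
\]
The implicit constant depends only on $f,g,\tau$ and the constants $C_p$.
\end{theorem}

Three comments relate this statement to the one in \cite{HK}.
\begin{enumerate}
\item[(i)] We have $u-v\asymp N\omega$ on the support of $f_+g_-$. Our error is therefore the error $\OO\big((u-v)^{-5}+N^{-2}(u-v)^{-1}\big)$ of \cite{HK}, integrated against the test functions.
\item[(ii)] In \cite{HK} the role of \eqref{bulk} is played by the condition $\omega\le\tau/3$. Because of the factor $1/\varrho_E$ in \eqref{xy}, that condition alone does not keep $x$ and $y$ away from the edges. The statement there presupposes that they stay away, since otherwise the $F_i$ are unbounded or undefined. We make this explicit, and need no other upper bound on $\omega$.
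\item[(iii)] Our $F_1$ is the function $g_1$ as defined in \cite[Section 3]{HK} and used in \cite[Appendix B]{HK}. In the arXiv version, the closed form printed at the end of its definition has the opposite sign.
\end{enumerate}

The proof in \cite{HK} rests on sharp bounds for a general class of polynomials in the Green function. These come from three successive tree expansions, governed by six counting functions. They are followed by a long term-by-term evaluation of the second, third and fourth cumulant contributions, which is then adapted to the complex case and to spectral parameters in the same half-plane. Our proof has one recursion, governed by one integer, and treats all cases at once. No higher cumulant term of the recursion is ever evaluated: the non-universal terms are read off from two Taylor coefficients. Apart from Gaussian concentration, the only result that we quote is the entrywise local semicircle law.

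We end with earlier work and the origin of our tools. The leading term of $\Upsilon_{E,1}$ was found by Boutet de Monvel and Khorunzhy \cite{BdMK} for the GOE and, on large mesoscopic scales, for some Wigner matrices. For macroscopic test functions the term with $s_4$ goes back to \cite{KKP,LP}, and the effect of $s_3$ on the central limit theorem is studied in \cite{BH}. Overlapping mesoscopic windows are treated in \cite{HK17}. To our knowledge, \cite{HK} has so far been the only proof of Theorem \ref{thm:main}.

Cumulant expansions of Green functions originate in \cite{KKP}. The idea of iterating them, with a small gain at each step, is taken from \cite{HK}; it has since been developed in \cite{CEK,EK} for other models and for higher cumulants of $\tr G$. The gain from an index that occurs an odd number of times appears in \cite{HK} and, under the name of unmatched indices, in \cite{SX}. Interpolation with a Gaussian matrix by means of cumulants is used in \cite{LP,SX}. That the Schwinger-Dyson equations forget the law of the entries near the microscopic scale is also the starting point of the universality proof in \cite{BoH}. Solving the Gaussian equations order by order is classical \cite{ACKM,BG}, and we pass from Green functions to test functions as in \cite{HK}. What we believe to be new is the use of the analytic form of the expansion in place of sharp bounds, and the cancellation argument of Section \ref{sec:comp}.

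\subsection*{Conventions}
We take $N$ large. Constants may depend on all parameters declared to be fixed, and on $(C_p)$, but not otherwise on the law of $H$ or on matrix indices. We write $\ul A:=N^{-1}\tr A$, $\avg X:=X-\E X$ and $\cov(X,Y):=\E\avg X\avg Y$, without complex conjugation. The GOE or GUE matrix with the same $\beta$ as $H$ is denoted by $W$, and a subscript $W$ indicates that $H$ is replaced by $W$.

\section{Outline of the proof}\label{sec:outline}
We deduce Theorem \ref{thm:main} from a formula for the covariance of traces of the Green function $G(\zeta):=(H-\zeta)^{-1}$. We use two spectral parameters $z,w$ in the disc $\B:=\{|\zeta|<2\}$. Each is confined to the upper or the lower half-plane, chosen in advance. Put $\chi:=1$ if the two half-planes differ and $\chi:=0$ otherwise. For $\pm\im\zeta>0$ let
\[
\sigma(\zeta):=\pm\ii\sqrt{4-\zeta^2}\,,\qquad m(\zeta):=\frac{\sigma(\zeta)-\zeta}{2}\,,
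\]
so that $m$ is the Stieltjes transform of $\varrho$. These formulas continue $\sigma(z),m(z),\sigma(w),m(w)$ holomorphically to all of $\B$, each with the sign attached to its variable. The small parameter of the problem is
\[
\xi:=\frac{1}{N(z-w)}\,.
\]
For $0<\eps<1/4$ let $\bS_\eps:=\{\zeta:|\zeta|\le2-\eps,\ |\im\zeta|\ge N^{-1+\eps}\}$, and let $\bD_\eps$ be the set of $(z,w)\in\bS_\eps^2$ in the chosen half-planes with $|z-w|\ge N^{-1+\eps}$. Thus $|\xi|\le N^{-\eps}$ on $\bD_\eps$.

\begin{definition}\label{def:Os}
A deterministic function $R(z,w)$, which may depend on $N$ and on other parameters, is \emph{regular} if it is holomorphic on $\B^2$ and bounded on each compact subset of $\B^2$, uniformly in these parameters.

Let $\vartheta$ be of the form $N^{-q/2}\xi^p$, and let $\Psi(z,w)$ be holomorphic for $z\ne w$ in the chosen half-discs. We write $\Psi=\Os(\vartheta)$ if for all fixed $\eps,D$ there are a fixed $n$ and regular $R_0,\dots,R_n$ such that
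\[
\Psi=\vartheta\,(R_0+R_1\xi+\dots+R_n\xi^n)+\OO(N^{-D})\qquad\text{uniformly on }\bD_\eps\,.
\]
The notation $\Os(\vartheta_1,\dots,\vartheta_j)$ allows a sum of such expressions, one for each $\vartheta_i$.
\end{definition}

Unlike an ordinary error bound, an $\Os$ bound can be differentiated at a cost of $|z-w|^{-1}$, however small $\im z$ and $\im w$ are, and its approximant extends to the real axis. Define
\[
\Theta(z,w):=\frac{s_4}{2}\,m(z)^2m(w)^2-\frac{s_3}{2}\,m(z)m(w)\big(m(z)+m(w)\big)\,.
\]

\begin{theorem}\label{thm:G}
For any Wigner matrix and any choice of half-planes,\footnote{The corresponding formula in \cite[Theorem 2.1]{HK} displays in addition a purely imaginary multiple of $N^{-3}(z-w)^{-2}$, which we do not find. Such a term cancels in the sum over half-planes in Section \ref{sec:main}, and has no bearing on Theorem \ref{thm:main}.}
\begin{multline}\label{covG}
\cov\big(\ul G(z),\ul G(w)\big)=\frac{\xi^2}{\beta}\Big(\frac{zw-4}{\sigma(z)\sigma(w)}-1\Big)+\frac{\partial_z\partial_w\Theta}{N^2}\\
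-\chi\theta\Big(\frac{4\xi^3}{\sigma(z)}+\frac{2z\xi^2}{N\sigma(z)^3}+\frac{12\xi^4}{\sigma(z)^2}\Big)+\Os\big(\xi^5,N^{-1}\xi^3,N^{-3}\big)\,.
\end{multline}
\end{theorem}

The proof has three steps. In the first we show that the expectation of any product of entries of $G(z)$ and $G(w)$ is $\Os(1)$, and differs from its Gaussian value by $\Os(N^{-1})$. For this we iterate the Schwinger-Dyson equation until every term is either deterministic or negligible. We need only that each iteration gains some power of $N$. The deterministic terms automatically have the form in Definition \ref{def:Os}, because $z-w$ enters only through the identity $N^{-1}G(z)G(w)=\xi\,(G(z)-G(w))$.

The second step treats $H=W$. By the first step, the $1/N$-expansion at fixed $z,w$ remains valid on $\bD_\eps$, so it suffices to find the poles of its first three coefficients.

The third step compares $H$ with $W$. The first step gives an error $\Os(N^{-1})$ for $\cov(\ul G(z),\ul G(w))$, which is far too large. We therefore compare instead
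\[
S(z,w):=\cov\big(L(z),L(w)\big)\,,\qquad L(\zeta):=\tr\log(H-\zeta)\,,
\]
with the principal branch of the logarithm. Since $\cov(\ul G(z),\ul G(w))=N^{-2}\partial_z\partial_wS$, an error $\Os(N^{-1})$ in $S$ is acceptable. Interpolation shows that, up to such an error, $S-S_W$ is a combination of two universal series in $\xi$, with coefficients $s_3$ and $s_4$. Their constant terms give $\Theta$. Their other terms must be negligible, since otherwise they would violate the crude comparison of the first step when $|z-w|$ is just above $1/N$.

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:G} we state the outcome of the first step, Proposition \ref{prop:key}, and derive Theorem \ref{thm:G} from it. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Proposition \ref{prop:key} in Section \ref{sec:key}.

\section{Preliminaries}\label{sec:prelim}
On $\B$ the functions $m$ and $\sigma$ have no zeros, and they satisfy
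\[
1+\zeta m+m^2=0\,,\qquad 1-m^2=-m\sigma\,,\qquad m'=-m/\sigma\,,\qquad\sigma'=\zeta/\sigma\,.
\]
If $\chi=1$, then on the diagonal $w=z$ we have $\sigma(w)=-\sigma(z)$, $m(z)-m(w)=\sigma(z)$ and $m(z)+m(w)=-z$.

Write $\D_\zeta:=N^{-1}\partial_\zeta$, or simply $\D$. The notation $\Os$ is compatible with products and averages, and $\Psi=\Os(\vartheta)$ implies $\Psi=\OO(|\vartheta|)$ on each $\bD_\eps$. Since $\D_w\xi=-\D_z\xi=\xi^2$ and $N^{-1}=(z-w)\xi$, we also have
\begin{equation}\label{DOs}
\D\,\Os(\vartheta)=\Os(\vartheta\xi)\,,\qquad\D_z\D_w\,\Os(N^{-1})=\Os(N^{-3},N^{-1}\xi^3)\,.
\end{equation}
Here and below, errors $\OO(N^{-D})$ are differentiated by using the estimate with $\eps/2$ and Cauchy's inequality on discs of radius $1/N$.

\begin{proposition}[Local semicircle law {\cite{EYY,EKYY,BK}}]\label{prop:ll}
Fix $\eps,\delta,D>0$. With probability $1-\OO(N^{-D})$ we have
\[
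\max_{a,b}|G_{ab}(\zeta)-m(\zeta)\delta_{ab}|\le N^\delta(N|\im\zeta|)^{-1/2}
\]
simultaneously for all $\zeta\in\B$ with $|\im\zeta|\ge N^{-1+\eps}$.
\end{proposition}

Let $\Delta:=G-m$, and let $\Xi$ be the event that $\max_{a,b}|\Delta_{ab}(\zeta)|\le N^{-\eps/3}$ for all $\zeta\in\B$ with $|\im\zeta|\ge\frac12N^{-1+\eps}$. The complement of $\Xi$ has probability $\OO(N^{-D})$ for every $D$. For $\zeta\in\bS_\eps$ and fixed $r\ge0$, Cauchy's inequality gives
\begin{equation}\label{apriori}
\D^r\Delta_{ab}(\zeta)=\OO\big(N^{-\eps(1+3r)/3}\big)\qquad\text{on }\Xi\,.
\end{equation}
For $\zeta\in\bS_\eps$ we also have the deterministic bounds
\begin{equation}\label{crude}
\|\D^rG(\zeta)\|\le r!\,N\,,\qquad|L(\zeta)|\le CN\big(\log N+\|H\|_{\mathrm{HS}}\big)\,,
\end{equation}
and the last expression is $\OO(N^2)$ in every $L^p$.

We regard $G$ and $L$ as holomorphic functions of all $N^2$ entries of a matrix near $H$, and let $\partial_{ab}$ be the derivative in the entry $(a,b)$. For both values of $\beta$,
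\begin{equation}\label{diff}
\partial_{ab}G_{cd}=-G_{ca}G_{bd}\,,\qquad\partial_{ab}\avg L=G_{ba}\,,
\end{equation}
where $\E L$ is treated as a constant. For a word $e\in\{ab,ba\}^n$ we put $\partial_e:=\partial_{e_1}\cdots\partial_{e_n}$ and $H_e:=(H_{e_1},\dots,H_{e_n})$; the set $\{ab,ba\}$ has one element if $a=b$. Note that $\cC(H_e)=\OO(N^{-n/2})$. The next lemma is standard \cite{KKP,LP}; we include the proof.

\begin{lemma}[Cumulant expansion]\label{lem:cum}
Let $\Psi$ be a product of a fixed number of entries of matrices $\D^rG(\zeta)$ and of at most one factor $\avg{L(\zeta)}$, where the points $\zeta\in\bS_\eps$ and the fixed orders $r$ may vary from factor to factor. For fixed $D$ and fixed $\ell\ge2D+2$,
\[
\E[H_{ab}\Psi]=\frac1N\E\big[(\partial_{ba}+\theta\partial_{ab})\Psi\big]+\sum_{n=2}^\ell\frac{1}{n!}\sum_{e\in\{ab,ba\}^n}\cC(H_{ab},H_e)\,\E[\partial_e\Psi]+\OO(N^{-D})\,.
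\]
\end{lemma}

\begin{proof}
By Definition \ref{def:wigner}, the first term on the right is the term $n=1$ of the sum. Condition on all entries except $h=H_{ab}$ and $\bar h=H_{ba}$. For polynomials in $h,\bar h$ of degree at most $\ell$ the formula holds without error, by the relation between moments and cumulants. Taylor expansion at $h=0$ therefore bounds the error by $C\,\E[(|h|+N^{-1/2})^{\ell+2}K]$. Here $K$ is the supremum of the derivatives of $\Psi$ of order $\ell+1$ over the matrices $H'$ obtained by replacing $h$ with $th$, $0\le t\le1$.

On $\Xi\cap\{|h|\le N^{-1/4}\}$, the identity $G'=G-G(H'-H)G'$ shows that the entries of the Green function $G'$ of $H'$ are bounded by $4$ in the domain defining $\Xi$. The entries of $\D^rG'$ are then bounded on $\bS_\eps$. The complementary event has probability smaller than any power of $N$, and there we use \eqref{crude}. By \eqref{diff} and \eqref{crude} we obtain $\|K\|_{L^2}=\OO(N^2)$, so the error is $\OO(N^{2-(\ell+2)/2})$.
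\end{proof}

\section{Covariance of Green functions: proof of Theorem \ref{thm:G}}\label{sec:G}
The following proposition is proved in Section \ref{sec:key}. A product of matrix entries is called \emph{odd} if some index in $\{1,\dots,N\}$ occurs in it an odd number of times.

\begin{proposition}\label{prop:key}
Let $P$ be a product of a fixed number of entries of $G(z)$ and $G(w)$, possibly multiplied by one factor $\avg{L(z)}$ or $\avg{L(w)}$. Then $\E P=\Os(1)$, and the following hold.
\begin{enumerate}
\item[(i)] If $P$ is odd, then $\E P=\Os(N^{-3/2})$.
\item[(ii)] $\E P=\E_WP+\Os(N^{-1})$.
\item[(iii)] There are regular functions $U_0,U_1,\dots$ such that $\E_WP=\sum_{p<n}U_p\xi^p+\Os(\xi^n)$ for every fixed $n$. They do not depend on $N$, and depend on the indices of $P$ only through which of them coincide. The function $U_0$ is obtained from $P$ by replacing $G_{ab}$ with $m\delta_{ab}$ and $\avg L$ with $0$.
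\end{enumerate}
\end{proposition}

\subsection{The Gaussian case}\label{sec:gauss}
In this subsection $H=W$. Set
\[
\mu(z):=\E\ul G(z)\,,\qquad X:=\avg{\tr G(z)}\,,\qquad Y:=\avg{L(w)}\,,\qquad c(z,w):=\E XY\,.
\]
Then $\cov(\tr G(z),\tr G(w))=-\partial_wc$. Let $\cM_k$ stand for any function $R/(z-w)^k$ with $R$ regular and independent of $N$. Proposition \ref{prop:key} (iii), applied to $G_{11}(z)\avg{L(w)}$, gives
\begin{equation}\label{cexp}
\frac cN=\frac{c_0}{N}+\frac{c_1}{N^2}+\frac{c_2}{N^3}+\Os(\xi^4)\,,\qquad c_j=\cM_{j+1}\,.
\end{equation}

To identify the $c_j$ we may keep $(z,w)$ in a fixed compact set away from the real axis and the diagonal, and we do so until \eqref{c2}. There $X$, $Y$ and their derivatives in $z,w$ are $\OO(\sqrt N)$-Lipschitz in the Hilbert-Schmidt norm, so all their moments are $\OO(1)$ by Gaussian concentration \cite[Section 2.3]{AGZ}. By Proposition \ref{prop:key} (iii), $\mu=m+\mu_1/N+\mu_2/N^2+\cdots$ and $\E X^2$ also have expansions in powers of $1/N$. Their coefficients are of the form $\cM_k$ and do not depend on $w$, so they have no pole and are regular. All these expansions may be differentiated.

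Let $Q$ be a polynomial in $X$ and $Y$. We insert $N+z\tr G=\sum_{a,b}H_{ab}G_{ba}$, where $G=G(z)$, and integrate by parts. Using \eqref{diff} and $1+\theta=2/\beta$, we find
\[
\E\Big[\Big(N+z\tr G+\frac{(\tr G)^2+\theta\,\partial_z\tr G}{N}\Big)Q\Big]=\frac{2}{\beta N}\,\E[\nabla Q]\,,
\]
where $\nabla$ is the derivation given by
\[
\nabla X=-\tr G^3=-\tfrac12\partial_z^2\tr G\,,\qquad\nabla Y=\tr G(z)G(w)=\frac{\tr G(z)-\tr G(w)}{z-w}\,.
\]
The choice $Q=1$ gives $1+z\mu+\mu^2+\theta\mu'/N=\OO(N^{-2})$, whence $\mu_1=\theta m/\sigma^2$. It also shows that the expression in parentheses is centred, so that
\begin{equation}\label{loop}
\E\Big[\Big((z+2\mu)X+\frac{\avg{X^2}+\theta\,\partial_zX}{N}\Big)Q\Big]=\frac{2}{\beta N}\,\E[\nabla Q]\,.
\end{equation}
We use \eqref{loop} three times, writing $\sigma=\sigma(z)=z+2m(z)$. For $Q=Y$ it reads
\begin{equation}\label{loop1}
(z+2\mu)c+\frac{\E X^2Y+\theta\,\partial_zc}{N}=\frac2\beta\,\frac{\mu(z)-\mu(w)}{z-w}\,,
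\end{equation}
and the leading order is
\begin{equation}\label{c0}
c_0=\frac{2}{\beta\sigma}\,\frac{m(z)-m(w)}{z-w}=\frac{2\chi}{\beta(z-w)}+\cM_0\,.
\end{equation}
For $Q=X^2Y$ we get
\[
\sigma\,\E X^3Y=\frac2\beta\Big(\frac{m(z)-m(w)}{z-w}\,\E X^2-m''(z)\,c\Big)+\OO(N^{-1})=\cM_1+\OO(N^{-1})\,.
\]
For $Q=XY$ we get
\[
N(z+2\mu)\,\E X^2Y+\E X^3Y-c\,\E X^2+\frac\theta2\partial_z\E X^2Y=\frac2\beta\Big(\frac{\E X^2+\partial_wc}{z-w}-\frac12\partial_z^2c\Big)\,.
\]
This shows first that $\E X^2Y$, and hence its derivative, is $\OO(N^{-1})$. By \eqref{c0}, the two third order poles on the right-hand side cancel. Therefore $N\,\E X^2Y=\cM_1+\OO(N^{-1})$.

We can now compare the next two orders in \eqref{loop1}:
\[
\sigma c_1=-\theta\,\partial_zc_0-2\mu_1(z)c_0+\frac2\beta\,\frac{\mu_1(z)-\mu_1(w)}{z-w}\,,\qquad\sigma c_2=-\theta\,\partial_zc_1+\cM_2\,.
\]
If $\chi=1$, then $\mu_1(z)+\mu_1(w)=-\theta z/\sigma^2$ on the diagonal. Since $\theta/\beta=\theta=\theta^2$, we conclude for both values of $\chi$ that
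\begin{equation}\label{c2}
c_1=2\chi\theta\Big(\frac{1}{\sigma(z-w)^2}+\frac{z}{\sigma^3(z-w)}\Big)+\cM_0\,,\qquad c_2=\frac{4\chi\theta}{\sigma^2(z-w)^3}+\cM_2\,.
\end{equation}
Moreover, inserting $m=(\sigma-\zeta)/2$ in \eqref{c0} gives
\[
-\partial_wc_0=\frac{1}{\beta(z-w)^2}\Big(\frac{zw-4}{\sigma(z)\sigma(w)}-1\Big)\,.
\]
These are identities between meromorphic functions, so they hold on all of $\B^2$. Applying $-\D_w$ to \eqref{cexp} and using \eqref{DOs}, we obtain \eqref{covG} for $H=W$, where $\Theta=0$.

\subsection{Comparison of log-determinants}\label{sec:comp}

\begin{proposition}\label{prop:comp}
For any Wigner matrix, $S=S_W+\Theta+\Os(N^{-1})$.
\end{proposition}

\begin{proof}
\emph{Step 1. Interpolation.} Take $W$ independent of $H$, and let $H_t:=e^{-t/2}H+\sqrt{1-e^{-t}}\,W$. This is a Wigner matrix, with moment bounds uniform in $t$, and its cumulants of order $n\ge3$ are $e^{-nt/2}$ times those of $H$. Write $\E_t$ and $S_t$ for the quantities associated with $H_t$, and put $\Phi:=\avg{L(z)}\avg{L(w)}$, always centred in the ensemble under consideration. The derivatives of the centring constants do not contribute to $\partial_tS_t$, so
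\[
\partial_tS_t=-\frac12\sum_{a,b}\E\Big[\Big((H_t)_{ab}-\frac{W_{ab}}{\sqrt{1-e^{-t}}}\Big)(\partial_{ab}\Phi)(H_t)\Big]\,.
\]
Apply Lemma \ref{lem:cum} to the first term and Gaussian integration by parts to the second. The second cumulant terms cancel. We integrate over $0\le t\le N$ and note that $S_N-S_W$ is exponentially small on $\bD_\eps$. For every $D$ we obtain, with $\ell$ large enough,
\begin{equation}\label{interp}
S-S_W=\sum_{n=3}^\ell\sum_{a\le b}\sum_{e\in\{ab,ba\}^n}\frac{\cC(H_e)}{n!}\int_0^N\frac n2e^{-nt/2}\,\E_t[\partial_e\Phi]\,\dd t+\OO(N^{-D})\,.
\end{equation}

\emph{Step 2. Reduction to two universal series.} By \eqref{diff}, $\partial_e\Phi$ is a linear combination of products as in Proposition \ref{prop:key}. For $a\ne b$, each of $a$ and $b$ occurs $n$ times in each product. Hence the terms of order $n$ in \eqref{interp} with $a<b$ contribute $\Os(N^{2-n/2})$, and by part (i) they contribute $\Os(N^{(1-n)/2})$ if $n$ is odd. Those with $a=b$ contribute $\Os(N^{1-n/2})$. (The coefficients $R_p$ constructed in Section \ref{sec:key} are polynomials in the cumulants, so they can be integrated in $t$.)

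Up to $\Os(N^{-1})$, only the cases $n=4$, $a<b$ and $n=3$, $a=b$ remain. In these we replace $\E_t$ by $\E_W$, using part (ii). For $\beta=1$, the cumulant $\cC(H_e)$ is the same for all $e\in\{ab,ba\}^4$. For $\beta=2$, invariance under conjugation by diagonal unitary matrices shows that $\E_W[\partial_e\Phi]=0$ unless $e$ contains each of $ab$ and $ba$ twice. In both cases permutation invariance gives
\begin{equation}\label{twoseries}
S-S_W=s_3V^{(3)}+s_4V^{(4)}+\Os(N^{-1})\,,
\end{equation}
where
\[
V^{(3)}:=\frac16\,\E_W\big[\partial_{11}^3\Phi\big]\,,\qquad V^{(4)}:=\frac{1}{48}\,\E_W\big[(\partial_{12}+\partial_{21})^4\Phi\big]
\]
do not depend on the law of $H$. Let $V$ be either of them. By part (iii), $V=\sum_{p<n}V_p\xi^p+\Os(\xi^n)$ for every $n$, with regular $V_p$ that do not depend on $N$.

To find $V_0$, note that a perturbation $A$ of $H$ changes $L$ by $\log\det(1+GA)$, and replace $G$ with $m$ and $\avg L$ with $0$. Writing $[t^k]$ for the coefficient of $t^k$, we get
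\begin{align*}
V_0^{(3)}&=[t^3]\,\log\big(1+m(z)t\big)\log\big(1+m(w)t\big)=-\tfrac12m(z)m(w)\big(m(z)+m(w)\big)\,,\\
V_0^{(4)}&=\tfrac12[t^4]\,\log\big(1-m(z)^2t^2\big)\log\big(1-m(w)^2t^2\big)=\tfrac12m(z)^2m(w)^2\,.
\end{align*}
Thus $s_3V_0^{(3)}+s_4V_0^{(4)}=\Theta$, and it remains to show that $V=V_0+\Os(N^{-1})$.

\emph{Step 3. Cancellation.} We have $\D_z\D_wS=\cov(\ul G(z),\ul G(w))$. By part (ii), $\D_z\D_w(S-S_W)=\OO(N^{-1})$ for every Wigner matrix. We combine this with \eqref{twoseries} for two particular matrices. The first has Gaussian diagonal entries and off-diagonal entries uniformly distributed on $\{|h|=N^{-1/2}\}$ in $\R$ or $\C$; then $s_3=0$ and $|s_4|\asymp1$. The second has Gaussian off-diagonal entries, and $\sqrt NH_{aa}$ has a fixed law with nonzero third moment; then $|s_3|\asymp N^{-1/2}$ and $s_4=\OO(N^{-1})$. It follows that both series satisfy
\begin{equation}\label{small}
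\D_z\D_wV=\OO(N^{-1/2})\qquad\text{on every }\bD_\eps\,.
\end{equation}

We claim that $V_p$ vanishes on the diagonal $z=w$ for all $p\ge1$. If it does for some $p$, then $V_p/(z-w)$ is regular and $V_p\xi^p=\Os(N^{-1})$. Suppose that $p\ge1$ is the first index for which it does not, and choose a real $x\in(-2,2)$ with $V_p(x,x)\ne0$. Then $V=V_0+V_p\xi^p+\Os(\xi^{p+1},N^{-1})$, so by \eqref{DOs}
\[
\D_z\D_wV=-p(p+1)V_p\,\xi^{p+2}+\OO\big(|\xi|^{p+3}+N^{-1}\big)\,.
\]
Choose $\eps<2-|x|$ with $(p+2)\eps<1/2$, and take $z=x\pm\ii N^{-1+\eps}$ and $w=x\pm2\ii N^{-1+\eps}$ in their respective half-planes. Then $|\xi|\asymp N^{-\eps}$, and the right-hand side has size $N^{-(p+2)\eps}\gg N^{-1/2}$. This contradicts \eqref{small} and proves the claim.

Hence $V=V_0+\Os(N^{-1},\xi^n)$ for every $n$. As $|\xi|^n\le N^{-D}$ on $\bD_\eps$ for large $n$, this is $V=V_0+\Os(N^{-1})$.
\end{proof}

\subsection{Conclusion}
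Apply $\D_z\D_w$ to Proposition \ref{prop:comp}. By \eqref{DOs},
\[
\cov\big(\ul G(z),\ul G(w)\big)=\cov_W\big(\ul G(z),\ul G(w)\big)+N^{-2}\partial_z\partial_w\Theta+\Os(N^{-3},N^{-1}\xi^3)\,.
\]
Together with Section \ref{sec:gauss}, this proves Theorem \ref{thm:G}.\qed

\section{General test functions: proof of Theorem \ref{thm:main}}\label{sec:main}
With the change of variables \eqref{xy}, put $\phi(x):=f_+(u)$ and $\psi(y):=g_-(v)$. We may assume that neither function vanishes identically, so that $\eta\le\omega=\OO(1)$ by \eqref{bulk}. Both functions are supported in intervals of length $\OO(\eta)$, and their $k$th derivatives are $\OO(\eta^{-k})$. On their supports $x-y\asymp\omega$ and $x-y\ge\eta$. Since the supports are disjoint,
\[
I:=\int p_E(u,v)f_+(u)g_-(v)\,\dd u\,\dd v=\cov\big(\tr\phi(H),\tr\psi(H)\big)\,.
\]

Let $\eps:=\tau/5$ and $h:=N^{-1+\eps}$, so that $h/\eta\le N^{-\tau/2}$. For a large fixed $n$, define the almost analytic extension $\tilde\phi(x+\ii t):=\sum_{k\le n}(\ii t)^k\phi^{(k)}(x)/k!$, and likewise $\tilde\psi$. It is bounded for $|t|\le h$, and $\bar\partial\tilde\phi=(\ii t)^n\phi^{(n+1)}(x)/(2\,n!)$. For a holomorphic function $R$,
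\[
\frac{\dd}{\dd t}\int(\tilde\phi R)(x+\ii t)\,\dd x=-2\ii\int(R\,\bar\partial\tilde\phi)(x+\ii t)\,\dd x\,.
\]
Consequently, if $R$ is holomorphic with $|R(x+\ii t)|\le K/|t|$ for $x\in\supp\phi$ and $0<\pm t\le h$, then
\begin{equation}\label{shift}
\int(\tilde\phi R)(x\pm\ii h)\,\dd x=\lim_{t\downarrow0}\int(\tilde\phi R)(x\pm\ii t)\,\dd x+\OO(KN^{-n\tau/2})\,.
\end{equation}
We take $n\ge40/\tau$. For $R(z)=(\lambda-z)^{-1}$, the difference of the two limits is $2\pi\ii\,\phi(\lambda)$. Hence, deterministically,
\[
\tr\phi(H)=\frac{N}{2\pi\ii}\sum_{s=\pm}s\int(\tilde\phi\,\ul G)(x+\ii sh)\,\dd x+\OO(N^{-19})\,,
\]
and the same holds for $\psi$.

Insert these formulas into $I$. The points $(x+\ii sh,y+\ii s'h)$ that occur lie in $\bD_\eps$. Let $A^{ss'}$ be the right-hand side of \eqref{covG} for the half-planes $s,s'$, with the $\Os$ term replaced by its approximant for $D=10$. It is holomorphic on $\B^2$ off the diagonal, and bounded when the real parts of its arguments lie in the two supports and the imaginary parts are at most $h$ in absolute value. We replace the covariance by $A^{ss'}$ and use \eqref{shift} in each variable to return to the real axis. Since $N^2\dd x\,\dd y=4\pi^2\kappa_E^{-2}\,\dd u\,\dd v$, this yields
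\[
I=-\frac{1}{\kappa_E^2}\int\sum_{s,s'=\pm}ss'A^{ss'}(x,y)\,f_+(u)g_-(v)\,\dd u\,\dd v+\OO(N^{-8})\,.
\]

It remains to evaluate $-\kappa_E^{-2}\sum ss'A^{ss'}$. On the real axis we have $\sigma(z)=\ii s\kappa_x$, $\sigma(w)=\ii s'\kappa_y$ and $\xi=\kappa_E/(2\pi(u-v))$. The first term of \eqref{covG} contributes
\[
-\frac{4\xi^2}{\beta\kappa_E^2}\,\frac{4-xy}{\kappa_x\kappa_y}=-\frac{1}{\beta\pi^2(u-v)^2}+\frac{F_1}{\beta N^2\kappa_E^2}\,.
\]
The jumps of $m$ and $m^2$ across the real axis are $\ii\kappa_x$ and $-\ii x\kappa_x$, with derivatives $-\ii x/\kappa_x$ and $2\ii(x^2-2)/\kappa_x$. The term with $\Theta$ therefore contributes $(s_4F_2+s_3F_3)/(N^2\kappa_E^2)$. Among the terms with $\chi\theta$, the first two are odd in $\sigma(z)$ and cancel between $(s,s')=(+,-)$ and $(-,+)$. The third contributes
\[
\frac{24\,\theta\,\xi^4}{\kappa_E^2\kappa_x^2}=\frac{3\theta}{2\pi^4(u-v)^4}+\OO(N^{-1}\xi^3)\,,
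\]
because $\kappa_x=\kappa_E+\OO(\omega)$ and $\xi\asymp(N\omega)^{-1}$. These contributions add up to $\Upsilon_{E,\beta}$. The remainder is $\OO(\xi^5+N^{-1}\xi^3+N^{-3})$. Since $N^{-1}\xi^3\le\xi^5+N^{-2}\xi$ and $\omega=\OO(1)$, it is $\OO((N\omega)^{-5}+N^{-3}\omega^{-1})$. Finally, $f_+$ and $g_-$ have bounded $L^1$ norms, and Theorem \ref{thm:main} follows.\qed

\section{Expansion of products: proof of Proposition \ref{prop:key}}\label{sec:key}

\subsection{Monomials and their degree}
An \emph{atom} is a random variable $\D^r\Delta_{ab}(\zeta)$ with $r\ge0$ and $\zeta\in\{z,w\}$. A \emph{monomial} is an expression
\[
P=N^{-q/2}\,\xi^p\,\Lambda\prod_{j=1}^k\D^{r_j}\Delta_{a_jb_j}(\zeta_j)\,,\qquad\Lambda\in\{1,\avg{L(z)},\avg{L(w)}\}\,,
\]
with integers $q,p,k\ge0$. Its \emph{degree} is
\[
\deg P:=4q+3p+\sum_{j=1}^k(1+3r_j)\,.
\]
By \eqref{apriori} and \eqref{crude}, a monomial of fixed degree satisfies
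\begin{equation}\label{size}
\E|P|=\OO\big(N^{2-\eps\deg P/3}\big)\qquad\text{on }\bD_\eps\,.
\end{equation}
The \emph{odd set} of $P$ consists of the elements of $\{1,\dots,N\}$ that occur an odd number of times among $a_1,b_1,\dots,a_k,b_k$. We call $P$ odd if this set is nonempty, and even otherwise. Substituting $G_{ab}=\Delta_{ab}+m\delta_{ab}$ in a product of entries does not change its odd set.

Let $\cP_d$ be the class of sums $\sum_iR_iP_i$, where the monomials $P_i$ have degrees at least $d$ and bounded independently of $N$, the $R_i$ are regular, and $\sum_i|R_i|$ is uniformly bounded on compact subsets of $\B^2$. This class is closed under averaging over an index. We need three rules.
\begin{enumerate}
\item[(R1)] On sums without a factor $\avg L$, the operators $\D_z$ and $\D_w$ map $\cP_d$ to $\cP_{d+3}$. Indeed, they raise the order $r$ of an atom, or produce a factor $\xi$ or $N^{-1}$. In particular, the entries of $\D^rG$ lie in $\cP_{3r}$.
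\item[(R2)] The derivative $\partial_{ab}$ maps $\cP_d$ to $\cP_{d-1}$. Indeed, $\partial_{ab}\D^r\Delta_{ij}=-\D^r(G_{ia}G_{bj})\in\cP_{3r}$ and $\partial_{ab}\avg L\in\cP_0$.
\item[(R3)] For $\zeta,\zeta'\in\{z,w\}$, the entries of the matrix $N^{-1}\,\D^rG(\zeta)\,\D^sG(\zeta')$ lie in $\cP_{3(r+s+1)}$. Indeed, this matrix is a constant multiple of $\D^{r+s+1}G(\zeta)$ if $\zeta$ and $\zeta'$ are the same variable, and otherwise it equals $\D_\zeta^r\D_{\zeta'}^s\big[\xi\,(G(z)-G(w))\big]$.
\end{enumerate}

\subsection{The recursion}

\begin{lemma}\label{lem:rec}
Fix $\eps$ and $D$, and let $P$ be a monomial of fixed degree $d$ that contains an atom. There are a fixed $\ell$ and $P^{(1)},\dots,P^{(\ell)}\in\cP_{d+1}$ such that
\[
\E P=\sum_{n=1}^\ell\E P^{(n)}+\OO(N^{-D})\qquad\text{on }\bD_\eps\,,
\]
with the following properties.
\begin{enumerate}
\item[(a)] The expression $P^{(1)}$ is the same for all Wigner matrices with the given $\beta$. For $n\ge2$, every monomial of $P^{(n)}$ contains the factor $N^{-(n-1)/2}$, and $P^{(n)}=0$ if $H=W$.
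\item[(b)] For odd $n$, all monomials of $P^{(n)}$ have the same odd set as $P$. For even $n$, the coefficients of the even monomials of $P^{(n)}$ satisfy $\sum|R_i|=\OO(N^{-1})$ on compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\D^r\Delta_{ab}(\zeta)\,Q$, so that $\deg Q=d-1-3r$. For the moment we keep $Q$ fixed, treat $\zeta$ as an independent variable, and evaluate $G,\Delta,m$ at $\zeta$. From $HG=1+\zeta G$ and $\zeta+m=-1/m$ we get
\[
\sum_kH_{ak}G_{kb}+\ul G\,G_{ab}=-\frac{\Delta_{ab}}{m}+m\delta_{ab}\,\ul\Delta+\ul\Delta\,\Delta_{ab}\,.
\]
Multiply by $Q$ and apply Lemma \ref{lem:cum} to $\E[H_{ak}G_{kb}Q]$. By \eqref{diff},
\[
\frac1N\sum_k(\partial_{ka}+\theta\partial_{ak})G_{kb}=-\ul G\,G_{ab}-\theta\,\D G_{ab}\,,
\]
where we used that $G$ is symmetric when $\theta\ne0$. We obtain
\[
\E\big[(\Delta_{ab}-m^2\delta_{ab}\,\ul\Delta)Q\big]=m\sum_{n=1}^\ell\E\,\Gamma^{(n)}_{ab}+\OO(N^{-D})\,,
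\]
with
\begin{align*}
\Gamma^{(1)}_{ab}&:=\ul\Delta\,\Delta_{ab}\,Q+\theta\,(\D G_{ab})\,Q-\frac1N\sum_kG_{kb}\,(\partial_{ka}+\theta\partial_{ak})Q\,,\\
\Gamma^{(n)}_{ab}&:=-\frac{1}{n!}\sum_k\sum_{e\in\{ak,ka\}^n}\cC(H_{ak},H_e)\,\partial_e(G_{kb}Q)\qquad(n\ge2)\,.
\end{align*}
Averaging this equation over $a=b$, with $Q$ still fixed, expresses $(1-m^2)\E[\ul\Delta Q]$ in terms of the $\Gamma^{(n)}$. We substitute the result back, apply $\D_\zeta^r$, and only then set $\zeta$ equal to $z$ or $w$. This gives the asserted identity with
\[
P^{(n)}:=\D_\zeta^r\Big(m\,\Gamma^{(n)}_{ab}+\delta_{ab}\,\frac{m^3}{1-m^2}\,\frac1N\sum_c\Gamma^{(n)}_{cc}\Big)\,.
\]

We check the degrees. The two prefactors are regular, and a derivative falling on them yields $N^{-1}$, of degree $8\ge3$. So it suffices to consider the case where all $r$ derivatives fall on $\Gamma^{(n)}$. By (R1), the first two terms of $\Gamma^{(1)}$ then lie in $\cP_{d+1}$ and $\cP_{d+2}$. In the third term, suppose that $\partial_{ka}$ acts on an atom $\D^s\Delta_{ij}(\zeta')$ of $Q$. After summation over $k$, this atom and the atom $\D^r\Delta_{ab}(\zeta)$, of total degree $3(r+s)+2$, are replaced by
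\[
\D_\zeta^r\D_{\zeta'}^s\Big[\frac1N\big(G(\zeta')G(\zeta)\big)_{ib}\,G_{aj}(\zeta')\Big]\,,
\]
which lies in $\cP_{3(r+s)+3}$ by (R3). If $\partial_{ka}$ acts on $\avg{L(\zeta')}$, then $\D^r\Delta_{ab}(\zeta)\avg{L(\zeta')}$, of degree $3r+1$, is replaced by $-\D_\zeta^rN^{-1}(G(\zeta')G(\zeta))_{ab}\in\cP_{3r+3}$. By the symmetry of $G$, the terms with $\theta\partial_{ak}$ are the same with $i$ and $j$ exchanged.

For $n\ge2$ we have $\cC(H_{ak},H_e)=\OO(N^{-(n+1)/2})$. Thus $\D_\zeta^r\Gamma^{(n)}_{ab}$ is $N^{-(n-1)/2}$ times an average over $k$, with bounded coefficients, of terms $\partial_e((\D^rG_{kb})Q)$. By (R2) its degree is at least $4(n-1)+(d-1)-n\ge d+1$. Hence all $P^{(n)}$ lie in $\cP_{d+1}$, and (a) is clear.

For (b), let $J$ be the odd set of $\Delta_{ab}Q$. The formulas above show that all monomials arising from $\Gamma^{(1)}_{ab}$ have odd set $J$. For $n\ge2$, the $k$th term of $\Gamma^{(n)}_{ab}$ has odd set $J$ if $n$ is odd, and $J\triangle\{a\}\triangle\{k\}$ if $n$ is even. The latter set is empty for at most one of the $N$ values of $k$. The same applies to each $\Gamma^{(n)}_{cc}$, with $c$ in place of $a$, because these terms occur only when $a=b$.
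\end{proof}

\subsection{Iteration}
Substituting $G=m+\Delta$, it suffices to consider monomials. Fix $\eps$ and $D$, and apply Lemma \ref{lem:rec} repeatedly to every monomial that contains an atom. Each round raises the degree, so by \eqref{size} the monomials that still contain an atom after $\lceil3(D+2)/\eps\rceil$ rounds contribute $\OO(N^{-D})$. A monomial without atoms has expectation $N^{-q/2}\xi^p$ if $\Lambda=1$, and $0$ otherwise. This proves
\begin{equation}\label{O1}
\E P=\Os(N^{-q/2})\qquad\text{for every monomial $P$ containing the factor $N^{-q/2}$}\,,
\end{equation}
and in particular $\E P=\Os(1)$.

\emph{Proof of (i).} Let $P$ be odd. By (b), even monomials occur only in $P^{(n)}$ with $n$ even, and their coefficients have total size $\OO(N^{-1})$. By (a) they contain $N^{-1/2}$, so by \eqref{O1} they contribute $\Os(N^{-3/2})$. We continue the iteration with the odd monomials only. These always contain an atom, so what is left after the last round is $\OO(N^{-D})$.

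\emph{Proof of (ii).} For any monomial $P$ with an atom, (b), (i) and \eqref{O1} give $\E P^{(2)}=\Os(N^{-3/2})$, while (a) and \eqref{O1} give $\E P^{(n)}=\Os(N^{-1})$ for $n\ge3$. Up to $\Os(N^{-1})$, we may therefore iterate $P\mapsto P^{(1)}$ alone. Neither this iteration nor the expectations of its terminal monomials depend on the law of $H$.

\emph{Proof of (iii).} For $H=W$ only $P^{(1)}$ occurs. By permutation invariance, the expectation of a monomial depends on its indices only through which of them coincide. The averages over an index in $P^{(1)}$ can then be carried out: if $j$ distinct indices are already present, each of them has weight $1/N$, and a new index has weight $1-j/N$. The iteration thus involves finitely many patterns of indices, with coefficients that are polynomials in $N^{-1}$ and $\xi$ over regular functions independent of $N$. Writing $N^{-1}=(z-w)\xi$, we get a finite sum
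\[
\E_WP=\sum_pU_p\,\xi^p+\OO(N^{-D})\qquad\text{on }\bD_\eps\,,
\]
with regular $U_p$ independent of $N$. Letting $N\to\infty$ at fixed $z,w$ shows that $U_p$ does not depend on the choice of $\eps$ and $D>p$. Finally, every monomial produced by Lemma \ref{lem:rec} has positive degree, so if it has no atom it contains $N^{-1}$ or $\xi$. Hence $U_0$ comes only from the term without atoms in the initial substitution $G=m+\Delta$, as claimed.\qed

{\small
\begin{thebibliography}{99}

\bibitem{ACKM} J.~Ambj{\o}rn, L.~Chekhov, C.~F.~Kristjansen and Yu.~Makeenko, \emph{Matrix model calculations beyond the spherical limit}, Nuclear Phys. B \textbf{404} (1993), 127--172.

\bibitem{AGZ} G.~W.~Anderson, A.~Guionnet and O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem{BH} Z.~Bao and Y.~He, \emph{Quantitative CLT for linear eigenvalue statistics of Wigner matrices}, arXiv:2103.05402.

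\bibitem{BK} F.~Benaych-Georges and A.~Knowles, \emph{Lectures on the local semicircle law for Wigner matrices}, arXiv:1601.04055.

\bibitem{BG} G.~Borot and A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Comm. Math. Phys. \textbf{317} (2013), 447--483.

\bibitem{BoH} P.~Bourgade and J.~Huang, \emph{Loop equations characterize random matrix statistics}, arXiv:2607.07617.

\bibitem{BdMK} A.~Boutet de Monvel and A.~Khorunzhy, \emph{Asymptotic distribution of smoothed eigenvalue density, I and II}, Random Oper. Stoch. Equ. \textbf{7} (1999), 1--22 and 149--168.

\bibitem{CEK} G.~Cipolloni, L.~Erd\H{o}s and O.~Kolupaiev, \emph{The eigenvalues of i.i.d.\ matrices are hyperuniform}, arXiv:2602.17628.

\bibitem{EKYY} L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin, \emph{The local semicircle law for a general class of random matrices}, Electron. J. Probab. \textbf{18} (2013), no.~59.

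\bibitem{EK} L.~Erd\H{o}s and O.~Kolupaiev, \emph{Beyond normal fluctuations in local laws for Wigner matrices}, arXiv:2609.03924.

\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau and J.~Yin, \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. \textbf{229} (2012), 1435--1515.

\bibitem{HK17} Y.~He and A.~Knowles, \emph{Mesoscopic eigenvalue statistics of Wigner matrices}, Ann. Appl. Probab. \textbf{27} (2017), 1510--1550.

\bibitem{HK} Y.~He and A.~Knowles, \emph{Mesoscopic eigenvalue density correlations of Wigner matrices}, Probab. Theory Related Fields \textbf{177} (2020), 147--216. Numbering refers to arXiv:1808.09436.

\bibitem{KKP} A.~M.~Khorunzhy, B.~A.~Khoruzhenko and L.~A.~Pastur, \emph{Asymptotic properties of large random matrices with independent entries}, J. Math. Phys. \textbf{37} (1996), 5033--5060.

\bibitem{LP} A.~Lytova and L.~Pastur, \emph{Central limit theorem for linear eigenvalue statistics of random matrices with independent entries}, Ann. Probab. \textbf{37} (2009), 1778--1840.

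\bibitem{Meh} M.~L.~Mehta, \emph{Random matrices}, 3rd ed., Elsevier, 2004.

\bibitem{SX} K.~Schnelli and Y.~Xu, \emph{Convergence rate to the Tracy-Widom laws for the largest eigenvalue of Wigner matrices}, arXiv:2102.04330.

\end{thebibliography}
}

\end{document}
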